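\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcS}{\mathcal S}
\newcommand{\parti}{\mathfrak p}
\newcommand{\Parti}{\mathfrak P}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Winding numbers and Artal arrangements]{Winding numbers and \\ embedded topology of Artal arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shirane proved that the splitting graph classifies the embedded topology of Artal arrangements, which are unions of a smooth plane curve and a triangle.
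We give a short proof of this theorem, for all types of contact.
In logarithmic coordinates the invariant is a linear function, so that two arrangements with the same invariant lie on a complex line of parameters.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \textit{embedded topology} of a reduced curve $\mathcal C$ in the complex projective plane $\PP^2$, by which we mean the pair $(\PP^2,\mathcal C)$ up to homeomorphism.
The curves we consider are the \textit{Artal arrangements} $\mcA=B+L_1+L_2+L_3$, where $B$ is smooth of degree $d\geq3$ and the lines $L_i$ form a triangle with no corner on $B$.
The \textit{type} of $\mcA$ is the triple of partitions of $d$ given by the intersection multiplicities of $B$ with the three lines.

O.~Zariski's work on sextics with six cusps \cite{zariski} showed that the degree and the local singularities of a curve do not determine its embedded topology.
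E.~Artal \cite{artal} found the same phenomenon for a smooth cubic with three inflectional tangents.
Two kinds of invariants were later applied to such curves.
One is the linking invariant of B.~Guerville-Ball\'e and J.-B.~Meilhan \cite{gm}, which extends an invariant of line arrangements \cite{afg}.
The other records how a curve decomposes in a Galois cover, and includes T.~Shirane's splitting number \cite{sh17}, connected number \cite{sh18} and splitting graph \cite{sh19}.
With the last of these, Shirane obtained the following classification.

\begin{thm}[{\cite[Theorem~1.2]{sh19}}]\label{thm: intro}
Two Artal arrangements of the same type have the same embedded topology if and only if their splitting graphs are equivalent.
\end{thm}

Our purpose is to give a simpler proof of this theorem and of its detailed form \cite[Theorem~4.3]{sh19}, which also describes the connected components of the family of arrangements of a given type.

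The proof in \cite{sh19} develops a calculus of net voltage classes for branched covers of graphs, and evaluates these classes by an algebraic splitting criterion from \cite{gs,sh17}.
It then reduces the equation of $B$ to a normal form, and shows by a covering argument that the space of normal forms is irreducible.
I know of no other proof for arbitrary types; the later paper \cite{sh24} quotes this one.
The closest other work is by Artal, J.~I.~Cogolludo and J.~Mart\'in-Morales \cite[\S\S1--2]{acm}.
They treat the case where each line meets $B$ at a single point, by normalizing the equation and lifting a triangular path to the cyclic cover branched along $B$.

Here one observation replaces the four steps just listed.
Take the logarithms $a_{ij}$ of the positions of the contact points as parameters, and let $e_{ij}$ be the contact orders.
Then the winding number of the equation of $B$ around the triangle is the linear form
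\[ \sum_{i,j}e_{ij}a_{ij}. \]
This formula computes the invariant. It also shows that the invariant is complete, because a level set of a linear form is an affine space.

The invariant itself is not new: up to notation it is the linking invariant of \cite{gm}, and we relate it to the cyclic cover by lifting paths as in \cite{acm}.
From \cite{sh19} we keep the way of assembling a form from its restrictions to three lines, the use of complex conjugation, and the existence argument by Bertini's theorem.
No result of these papers is assumed.

The plan of the paper is the following.
Section~\ref{sec: winding} establishes the formula for the winding number.
Section~\ref{sec: graph} recalls the splitting graph and reads the winding number from it.
Section~\ref{sec: classification} proves the classification (Theorem~\ref{thm: main}), which contains Theorem~\ref{thm: intro}.

\section{Winding numbers of Artal arrangements}\label{sec: winding}

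In this section, we attach a residue class to an Artal arrangement.
Fix an integer $d\geq3$ and a triple $\Parti=(\parti_1,\parti_2,\parti_3)$ of partitions $\parti_i=(e_{i1},\dots,e_{in_i})$ of $d$.
Let $s$ be the greatest common divisor of all the $e_{ij}$; it divides $d$.
The index $i$ is read modulo $3$.
We write $\ZZ_m:=\ZZ/m\ZZ$ and $\zeta(a):=\exp(2\pi\sqrt{-1}\,a)$ for $a\in\CC$.

\begin{defin}
Let $B$ be a smooth curve of degree $d$, and let $L_1,L_2,L_3$ be non-concurrent lines whose \textit{corners} $P_i:=L_{i-1}\cap L_i$ are not on $B$.
Suppose that $B$ meets $L_i$ at exactly $n_i$ points, with multiplicities $e_{i1},\dots,e_{in_i}$.
Then $\mcA=B+L_1+L_2+L_3$ is an \textit{Artal arrangement of type $\Parti$}, and such a numbering of its lines is called \textit{admissible}.
\end{defin}

Let $F$ be a form defining $B$, and let $V_i\subset\CC^3$ be the plane over $L_i$.
The next definition applies to any numbering of the lines.

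\begin{defin}
A \textit{circuit} of $\mcA$ is a loop $\gamma=\gamma_1\gamma_2\gamma_3$ in $\CC^3\setminus\{F=0\}$ composed of three paths $\gamma_i\subset V_i$.
We denote by $W(\mcA)\subset\ZZ$ the set of winding numbers about $0$ of the loops $F\circ\gamma$, where $\gamma$ runs over all circuits.
\end{defin}

\begin{rem}\label{rem: signs}
The set $W(\mcA)$ is unchanged by scaling $F$, by linear transformations, and by cyclic renumbering of the lines.
An odd renumbering reverses the circuits, so it changes $W(\mcA)$ to $-W(\mcA)$.
Complex conjugation $\PP^2\to\PP^2$ takes $\mcA$ to an arrangement $\overline{\mcA}$ of the same type, and replaces $F\circ\gamma$ by its conjugate.
Hence $W(\overline{\mcA})=-W(\mcA)$.
\end{rem}

Number the lines admissibly.
Choose a basis $p_1,p_2,p_3$ of $\CC^3$ with $p_i$ over $P_i$, and let $x_1,x_2,x_3$ be the corresponding coordinates.
Then $V_i=\{x_{i-1}=0\}$ and
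\begin{equation}\label{eq: restriction}
F|_{V_i}=\lambda_i\prod_{j=1}^{n_i}(x_i+c_{ij}x_{i+1})^{e_{ij}},
\end{equation}
where $\lambda_i=F(p_i)\neq0$, and $c_{i1},\dots,c_{in_i}$ are distinct and non-zero.
Evaluation at $p_{i+1}$ gives
\begin{equation}\label{eq: lambda}
\lambda_{i+1}=\lambda_i\prod_{j}c_{ij}^{e_{ij}}.
\end{equation}

\begin{lem}\label{lem: linear}
We have
\[ W(\mcA)=\Big\{\sum_{i,j}e_{ij}a_{ij}\ \Big|\ a_{ij}\in\CC,\ \zeta(a_{ij})=c_{ij}\Big\}. \]
In particular, $W(\mcA)$ is a coset of $s\ZZ$ in $\ZZ$.
\end{lem}

\begin{proof}
Circuits exist, since each $V_i\setminus\{F=0\}$ is path connected.
In a circuit, $\gamma_i$ starts on $\CC^\times p_i$.
By inserting a path in $\CC^\times p_i$ followed by its reverse, we may assume that $\gamma_i$ runs from $p_i$ to $p_{i+1}$.
Along $\gamma_i$, the factor $x_i+c_{ij}x_{i+1}$ goes from $1$ to $c_{ij}$ without vanishing.
Its logarithm therefore increases by $2\pi\sqrt{-1}\,a_{ij}$ with $\zeta(a_{ij})=c_{ij}$.
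By \eqref{eq: restriction}, the winding number of $F\circ\gamma$ is $\sum e_{ij}a_{ij}$.

A detour of $\gamma_i$ around the line $x_i+c_{ij}x_{i+1}=0$ of $V_i$ changes $a_{ij}$ by $\pm1$, according to its direction, and leaves the others fixed.
So every choice of the $a_{ij}$ occurs.
\end{proof}

From now on we also regard $W(\mcA)$ as an element of $\ZZ_s$.
By Lemma~\ref{lem: linear}, it is determined by
\begin{equation}\label{eq: root}
\zeta\big(W(\mcA)/s\big)=\prod_{i,j}c_{ij}^{e_{ij}/s}.
\end{equation}
The $s$-th power of this identity is Carnot's classical relation $\prod c_{ij}^{e_{ij}}=1$.

\begin{ex}
For a cubic with three inflectional tangents, $s=3$ and the product in \eqref{eq: root} is $c_{11}c_{21}c_{31}$.
By Menelaus' theorem, $W(\mcA)=0$ exactly when the three flexes are collinear.
This is the distinction found in \cite{artal}.
\end{ex}

\section{Splitting graphs and winding numbers}\label{sec: graph}

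In this section, we show that the embedded topology determines the splitting graph, and that the splitting graph determines $\pm W(\mcA)$.
The cyclic cover of degree $d$ branched along $B$ is
\[ \phi:X=\{(x:t)\in\PP^3\mid t^d=F(x)\}\to\PP^2, \]
and $[k]\in\ZZ_d$ acts on $X$ by $t\mapsto\zeta(k/d)\,t$.
Over $U:=\PP^2\setminus B$, the map $\phi$ is unramified, and its monodromy $\rho:H_1(U)\to\ZZ_d$ sends a meridian of $B$ to $[1]$.
Objects belonging to a second arrangement $\mcA'$ carry a prime.

Any homeomorphism $\mcA\to\mcA'$ maps $B$ to $B'$ and lines to lines.
Indeed, the singular points of $\mcA$ are those where $\mcA$ is not a topological surface.
The irreducible components are the closures of the connected components of the rest, and $B$ is the only one of positive genus.

\begin{defin}\label{def: graph}
The \textit{splitting graph} $\mcS_\mcA$ has as vertices the points of $\phi^{-1}(P_i)$ and the irreducible components of $\phi^{-1}(L_i)$, for $i=1,2,3$.
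Each of these points is joined by an edge to each of these components that contains it.
The group $\ZZ_d$ acts on $\mcS_\mcA$.

We call $\mcS_\mcA$ and $\mcS_{\mcA'}$ \textit{equivalent} if there are a homeomorphism $h$ between neighborhoods of $\mcA$ and $\mcA'$ with $h(\mcA)=\mcA'$, a sign $\epsilon=\pm1$, and a graph isomorphism $\theta:\mcS_\mcA\to\mcS_{\mcA'}$ such that
\begin{enumerate}
\item $\theta$ sends the vertices over $P_i$ and $L_i$ to vertices over $h(P_i)$ and $h(L_i)$, respectively;
\item $\theta([k]v)=[\epsilon k]\theta(v)$ for all vertices $v$ and all $k\in\ZZ$.
\end{enumerate}
\end{defin}

\begin{rem}\label{rem: graph}
\begin{enumerate}
\item These are Definitions~3.1 and 3.8 of \cite{sh19}, written out for Artal arrangements.
There the neighborhoods are taken to be tubular.
This gives the same relation, since we shall see that an equivalence in the above sense implies that $(\PP^2,\mcA)$ and $(\PP^2,\mcA')$ are diffeomorphic.
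\item The curve $\phi^{-1}(L_i\setminus B)$ is smooth and has finite complement in $\phi^{-1}(L_i)$.
Hence the vertices over $L_i$ may be identified with the path components of $\phi^{-1}(L_i\setminus B)$.
\end{enumerate}
\end{rem}

\begin{lem}\label{lem: invariance}
A homeomorphism $h:(\PP^2,\mcA)\to(\PP^2,\mcA')$ induces an equivalence of $\mcS_\mcA$ and $\mcS_{\mcA'}$.
\end{lem}

\begin{proof}
Since $B$ is smooth and connected, the Thom isomorphism shows that $H_2(\PP^2,U)\cong\ZZ$, generated by a normal disc of $B$.
Its boundary, the meridian $m$, generates $H_1(U)$ because $H_1(\PP^2)=0$.
The isomorphism $h_*:H_2(\PP^2,U)\to H_2(\PP^2,U')$ is a sign $\epsilon$.
Thus $h_*m=\epsilon m'$, and $\rho'\circ h_*=\epsilon\rho$.
It follows that $h|_U$ lifts to a homeomorphism $\tilde h:\phi^{-1}(U)\to\phi'^{-1}(U')$ with $\tilde h\circ[k]=[\epsilon k]\circ\tilde h$.
By Remark~\ref{rem: graph}~(ii), $\tilde h$ induces the required $\theta$.
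\end{proof}

\begin{lem}\label{lem: walk}
For any numbering of the lines, an integer $k$ lies in $W(\mcA)$ if and only if $\mcS_\mcA$ contains a walk
\begin{equation}\label{eq: walk}
\big(\widetilde P_1,\widetilde L_1,\widetilde P_2,\widetilde L_2,\widetilde P_3,\widetilde L_3,[k]\widetilde P_1\big)
\end{equation}
with $\widetilde P_i$ over $P_i$ and $\widetilde L_i$ over $L_i$.
Consequently, if $\mcS_\mcA$ and $\mcS_{\mcA'}$ are equivalent, then $W(\mcA')=\pm W(\mcA)$.
\end{lem}

\begin{proof}
Let $\gamma$ be a circuit such that $F\circ\gamma$ has winding number $w$, and let $t$ be a continuous $d$-th root of $F\circ\gamma$.
The path $(\gamma:t)$ in $X$ starts at a point $\widetilde P_1$, runs over $L_1\setminus B$, $L_2\setminus B$, $L_3\setminus B$ in turn, and ends at $[w]\widetilde P_1$.
This gives a walk \eqref{eq: walk} with $k=w$.

Conversely, by Remark~\ref{rem: graph}~(ii), a walk \eqref{eq: walk} is traced by a path from $\widetilde P_1$ to $[k]\widetilde P_1$ running over the three sets $L_i\setminus B$ in turn.
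Its projection to $\PP^2$ is a loop.
This loop lifts to a loop $\gamma$ in $\CC^3\setminus\{0\}$, because the fiber $\CC^\times$ is connected.
Then $\gamma$ is a circuit and the path has the form $(\gamma:t)$, so $k\equiv w\pmod d$.
Since $s$ divides $d$, we get $k\in W(\mcA)$.

Finally, given an equivalence, number the lines of $\mcA'$ by $L_i'=h(L_i)$.
Then $\theta$ matches the walks \eqref{eq: walk} for $k$ with those for $\epsilon k$, so $W(\mcA')=\epsilon W(\mcA)$.
Renumbering affects only the sign.
\end{proof}

\section{Classification of Artal arrangements}\label{sec: classification}

In this section, we prove that $\pm W(\mcA)$ is a complete invariant.
Let $\mcF$ be the set of Artal arrangements of type $\Parti$, as a subspace of the projective space of curves of degree $d+3$.
For $k\in\ZZ$, let $\mcF(k)$ consist of those $\mcA\in\mcF$ with $k\in W(\mcA)$ for some admissible numbering.
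It depends only on $k$ modulo $s$.
Put
\[ \mcF^\alpha:=\mcF(\alpha)\cup\mcF(-\alpha)\qquad(\alpha=0,\dots,\lfloor s/2\rfloor). \]
By Remark~\ref{rem: signs}, $\mcF$ is the disjoint union of the $\mcF^\alpha$.
The set of $[k]\in\ZZ_d$ for which a walk \eqref{eq: walk} exists is, by definition, the net voltage class used in \cite{sh19}.
So Lemma~\ref{lem: walk} identifies $\mcF^\alpha$ and $\mcF(\pm\alpha)$ with the sets denoted there by $\mcF_\Parti^\alpha$ and $\mcF_\Parti^{\alpha\pm}$.

\begin{thm}[{cf.\ \cite[Theorem~4.3]{sh19}}]\label{thm: main}
For $\mcA,\mcA'\in\mcF$, the following conditions are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $\mcA$ and $\mcA'$ have the same embedded topology;
\item[\textup{(b)}] $\mcS_\mcA$ and $\mcS_{\mcA'}$ are equivalent;
\item[\textup{(c)}] $W(\mcA')=\pm W(\mcA)$, that is, $\mcA$ and $\mcA'$ lie in the same $\mcF^\alpha$;
\item[\textup{(d)}] some diffeomorphism of $\PP^2$ maps $\mcA$ onto $\mcA'$.
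\end{enumerate}
In addition, every $\mcF(k)$ is non-empty, and the following statements hold.
\begin{enumerate}
\item Suppose that $\parti_1,\parti_2,\parti_3$ are pairwise distinct.
If $0<\alpha<s/2$, then $\mcF^\alpha$ has exactly two connected components, $\mcF(\alpha)$ and $\mcF(-\alpha)$.
If $\alpha=0$ or $\alpha=s/2$, it is connected.
\item If two of the partitions coincide, then every $\mcF^\alpha$ is connected.
\item Complex conjugation maps $\mcF(k)$ onto $\mcF(-k)$, and so preserves every $\mcF^\alpha$.
\end{enumerate}
\end{thm}

Three lemmas precede the proof; Theorem~\ref{thm: intro} needs only the first two.
We begin by using the logarithms of Lemma~\ref{lem: linear} as parameters.
Fix $k\in\ZZ$ and the coordinate triangle $L_i=\{x_{i-1}=0\}$.
Let $E_k$ be the complex affine space of pairs $(a,G)$, where
\[ a=(a_{ij})\in\CC^{n_1+n_2+n_3},\qquad \sum_{i,j}e_{ij}a_{ij}=k, \]
and $G$ is a form of degree $d-3$ in $x_1,x_2,x_3$, possibly zero.
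For $(a,G)\in E_k$, put $c_{ij}:=\zeta(a_{ij})$ and $\lambda_1:=1$, and define $\lambda_2,\lambda_3$ by \eqref{eq: lambda}.
Since $\prod c_{ij}^{e_{ij}}=\zeta(k)=1$, relation \eqref{eq: lambda} holds for $i=3$ as well.
Put
\[ F_{a,G}:=\sum_{i=1}^3\lambda_i\Big(\prod_j(x_i+c_{ij}x_{i+1})^{e_{ij}}-x_i^d\Big)+x_1x_2x_3\,G. \]
On $V_i$, the summand of index $i+1$ vanishes, and the summand of index $i-1$ equals $\lambda_ix_i^d$ by \eqref{eq: lambda}.
Hence $F_{a,G}$ satisfies \eqref{eq: restriction}.

Let $\Disc$ be the discriminant of ternary forms of degree $d$.
It is a polynomial in the coefficients, and it is non-zero exactly when the form defines a smooth curve.
Let $E_k^\circ\subset E_k$ be the set where the entire function
\[ \Delta(a,G):=\Disc(F_{a,G})\prod_i\prod_{j<j'}(c_{ij}-c_{ij'}) \]
does not vanish.

\begin{lem}\label{lem: line}
The curves $x_1x_2x_3F_{a,G}=0$ with $(a,G)\in E_k^\circ$ are exactly the admissibly numbered arrangements $\mcA$ with $L_i=\{x_{i-1}=0\}$ and $k\in W(\mcA)$.
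Any two points of $E_k^\circ$ are joined by a smooth path in $E_k^\circ$.
\end{lem}

\begin{proof}
If $\Delta(a,G)\neq0$, then the curve is an admissibly numbered arrangement by \eqref{eq: restriction}, and $k\in W(\mcA)$ by Lemma~\ref{lem: linear}.
Conversely, let $\mcA$ be such an arrangement, and scale $F$ so that $\lambda_1=1$.
Lemma~\ref{lem: linear} provides $a$ with $\zeta(a_{ij})=c_{ij}$ and $\sum e_{ij}a_{ij}=k$.
By \eqref{eq: restriction} and \eqref{eq: lambda}, $F-F_{a,0}$ vanishes on all three $V_i$, so it is divisible by $x_1x_2x_3$.
Thus $F=F_{a,G}$ for some $G$, and $\Delta(a,G)\neq0$.

On the complex line through two points of $E_k^\circ$, the function $\Delta$ is entire and not identically zero.
Its zeros there are discrete, so a smooth path in this line joins the two points and avoids the zeros.
\end{proof}

The next lemma is a case of the well-known triviality of equisingular families, which \cite{acm,sh19} use without proof.
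For completeness we prove it by Ehresmann's method.

\begin{lem}\label{lem: isotopy}
Let $\mcA_r$ $(0\leq r\leq1)$ be the arrangements along a smooth path in $E_k^\circ$.
Then some diffeomorphism of $\PP^2$ maps $\mcA_0$ onto $\mcA_1$.
\end{lem}

\begin{proof}
The four components of $\mcA_r$ sweep out four closed submanifolds of $\PP^2\times[0,1]$.
We claim that near each point there are smooth coordinates $(u,v,r)$, with $u,v$ complex, in which their equations do not involve $r$.
Away from tangencies, the components through the point are at most two and are transversal, so we take their equations among $u,v$.

At a tangency of order $e=e_{ij}\geq2$, use the chart $x_{i+1}=1$, and put $y:=x_{i-1}$ and $v:=x_i+c_{ij}(r)$.
By \eqref{eq: restriction}, we can write $F=v^eA+yC$, where $A,C$ are polynomials in $v,y$ depending smoothly on $r$, and $A\neq0$ at the point.
Also $C\neq0$ there, because $B$ is smooth.
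With $u:=yC/A$ in place of $y$, the two components become $u=0$ and $u+v^e=0$.
This proves the claim.

Patch the local fields $\partial/\partial r$ by a partition of unity.
The resulting field $\xi$ satisfies $dr(\xi)=1$ and is tangent to the four submanifolds.
Since $\PP^2$ is compact, its flow from $r=0$ to $r=1$ exists, and it is the required diffeomorphism.
\end{proof}

\begin{lem}\label{lem: closed}
Each $\mcF(k)$ is connected, non-empty, and closed in $\mcF$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem: line}, $\mcF(k)$ is a continuous image of the connected space $\GL_3(\CC)\times E_k^\circ$.

Choose $a_{ij}$ with all $\zeta(a_{ij})$ distinct, and add a common constant to them so that $\sum e_{ij}a_{ij}=k$.
Consider the linear system spanned by $F_{a,0}$ and all the forms $x_1x_2x_3G$.
Its base points are the zeros of $F_{a,0}$ on the triangle; they are finite in number, and none is a corner.
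By Bertini's theorem, a general member is smooth away from the base points.
It is also smooth at each base point $Q$, since the member $x_1x_2x_3G$ is smooth at $Q$ when $G(Q)\neq0$.
Thus $(a,G)\in E_k^\circ$ for general $G$, and $\mcF(k)\neq\emptyset$.

Let a sequence in $\mcF(k)$ converge to $\mcA\in\mcF$, each term being numbered admissibly with $k\in W$.
Pass to a subsequence along which each of the four components converges.
By unique factorization, the limits are the components $B,L_1,L_2,L_3$ of $\mcA$.
After linear transformations tending to the identity, all terms have the lines $L_1,L_2,L_3$, and we may scale their forms to converge to $F$.
As $F(p_i)\neq0$, their numbers $c_{ij}$ are bounded, so we may assume that these converge too.
Then \eqref{eq: restriction} holds in the limit.
Since $B$ meets the triangle at $n_1+n_2+n_3$ points, the limits $c_{i1},\dots,c_{in_i}$ are distinct for each $i$.
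So the limiting numbering is admissible, and passing to the limit in \eqref{eq: root} gives $k\in W(\mcA)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Lemma~\ref{lem: invariance} gives (a)$\Rightarrow$(b), Lemma~\ref{lem: walk} gives (b)$\Rightarrow$(c), and (d)$\Rightarrow$(a) is trivial.
Assume (c), and number both arrangements admissibly.
After replacing $\mcA'$ by its complex conjugate if necessary, $W(\mcA)$ and $W(\mcA')$ contain a common integer $k$.
After projective transformations, both arrangements have $L_i=\{x_{i-1}=0\}$.
Now Lemmas~\ref{lem: line} and \ref{lem: isotopy} give (d).

By Lemma~\ref{lem: closed}, the sets $\mcF(k)$ are non-empty, connected and closed.

(i) Here the admissible numbering is unique.
So $\mcF(\alpha)$ and $\mcF(-\alpha)$ are disjoint if $2\alpha\not\equiv0\pmod s$, and they are equal otherwise.

(ii) Exchanging two lines with the same partition preserves admissibility and changes the sign of $W$.
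Hence $\mcF^\alpha=\mcF(\alpha)=\mcF(-\alpha)$.

(iii) This is contained in Remark~\ref{rem: signs}.
\end{proof}

Counting the sets $\mcF^\alpha$, we recover the Zariski tuples of \cite[Corollary~4.9]{sh19}.

\begin{cor}
The Artal arrangements of type $\Parti$ have exactly $\lfloor s/2\rfloor+1$ different embedded topologies. \qed
\end{cor}

\end{document}
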